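\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Long Time Stability for the $\beta$-plane Equation]{A Short Proof of Long Time Stability for the \texorpdfstring{$\beta$}{beta}-plane Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B03, 76U60, 35B40, 35Q31, 35Q35}

\begin{document}

\begin{abstract}
Elgindi and Widmayer showed that localized solutions of size $\epsilon$ of the $\beta$-plane equation stay small and decay at the linear rate up to time $\epsilon^{-M}$, for every $M$. We give a short proof that involves no analysis of resonances. It rests on the differential operator $\Gamma=(x_1+ix_2)(\partial_1-i\partial_2)^2+t$, which commutes with the linear equation. The main part of its commutator with the transport term is a weighted derivative of a Wronskian, which Plancherel's theorem controls. The same operator gives dispersive decay without stationary phase. We keep the original hypotheses and obtain better powers of $\epsilon$. Our pointwise bound for the velocity itself contains the logarithm of the kinetic energy, and we show that some such correction to the original statement is necessary.
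\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The vorticity $\omega$ of a planar, incompressible, ideal fluid is carried along by the velocity $u$ that it induces:
\begin{equation*}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega .
\end{equation*}
Smooth solutions exist for all time. Since $\omega$ is merely rearranged, however, its amplitude does not decay, no matter how small it is initially. Rotation changes this picture.

\subsection{The \texorpdfstring{$\beta$}{beta}-plane model}
Suppose that the fluid feels a Coriolis force whose strength is an affine function of the latitude $x_2$ (see \cite{Ped}). After normalizing the slope one arrives at the \emph{$\beta$-plane equation}
\begin{equation}\label{eq:beta}
 \partial_t\omega+u\cdot\nabla\omega=L_1\omega,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega,\qquad L_1:=\partial_1(-\Delta)^{-1},
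\end{equation}
for a real function $\omega(t,x)$, $x\in\R^2$.\footnote{We take $\nabla^\perp=(-\partial_2,\partial_1)$. The other sign conventions for $L_1$ and $\nabla^\perp$ reduce to ours by $x\mapsto-x$ and $\omega\mapsto-\omega$.} Localized solutions of the linear equation $\partial_t\omega=L_1\omega$ decay like $t^{-1}$, which is the critical rate for a quadratic nonlinearity.

\subsubsection*{The Dispersive Approach}
Elgindi and Widmayer \cite{EW} proved that for data of size $\epsilon$ this decay persists in \eqref{eq:beta} until time $\epsilon^{-M}$, with $M$ arbitrary. The bulk of their work is an $L^2$ bound for derivatives of $xf$, where $f(t)=e^{-L_1t}\omega(t)$ is the profile. To obtain it they split frequency space into several regions, integrate by parts in frequency or in time depending on the region, and apply two bilinear multiplier theorems.

Here we replace that analysis by three consequences of the product rule. Put
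\begin{equation*}
 z:=x_1+ix_2,\qquad \partial:=\partial_1-i\partial_2,\qquad \Gamma:=z\partial^2+t .
\end{equation*}
The operator $\Gamma$ commutes with $\partial_t-L_1$, and up to unweighted terms the weighted norms of \cite{EW} amount to $\abs{\Gamma\omega}_{H^1}$. With $\sigma:=\partial^2(-\Delta)^{-1}\omega$, the three identities are
\begin{align}
 \partial\left(z(\partial g)^2+tg^2\right)&=2\,\partial g\,(\Gamma g+\partial g),\label{eq:id1}\\
 z\,\partial\left(g\,\partial h-h\,\partial g\right)&=g\,\Gamma h-h\,\Gamma g,\label{eq:id2}\\
 [\partial^2,u\cdot\nabla]\,\omega&=\left(\tfrac12\curl-i\dv\right)(\sigma\nabla\omega-\omega\nabla\sigma).\label{eq:id3}
\end{align}
The first gives decay, because $z(\partial g)^2+tg^2$ equals $t\abs{g}_{L^\infty}^2$ at a point where a real function $g$ is largest in modulus. The second says that a derivative of a Wronskian can absorb the weight $z$ without producing a factor of $t$. The third says that the term which the weight multiplies in the equation for $\Gamma\omega$ is a derivative of a Wronskian.

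\subsubsection*{Related Works on Rotating Fluids}
The closest work besides \cite{EW} is that of Pusateri and Widmayer \cite{PW}, who proved global decay and scattering for \eqref{eq:beta}. They discovered that the symmetrized nonlinearity is a double null form, and combined this with a finer resonance analysis and a $TT^*$ estimate for Fourier integral operators. Their data carry more than one power of $\abs{x}$ in $L^2$, so their theorem does not contain that of \cite{EW}. We do not recover their global result. Other regimes of the $\beta$-plane model are studied in \cite{WZZ,BFI} (near shear flows) and \cite{Yos} (with viscosity). For rotating ideal fluids in three dimensions see \cite{GPW,RT}.

\subsubsection*{Related Works in Dispersive Equations}
Our argument is an instance of Klainerman's method of commuting vector fields \cite{Kla}, and the layout of the bootstrap is taken from \cite{EW}. Commuting operators of higher order have been used for KP-I in \cite{HIT} and for KdV in \cite{IKT}. Pointwise decay is derived from commuting operators in \cite{IKT,Wong}. The quantity differentiated in \eqref{eq:id1} is a complex version of Sonin's function for second order ordinary differential equations \cite[\S7.31]{Sze}. The cancellation in \eqref{eq:id2} is akin to Tsutsumi's null gauge condition for the Schr\"odinger equation \cite{Tsu}. To our knowledge, the use of $\Gamma$ as a differential operator for \eqref{eq:beta}, and the resulting Lemmas \ref{lem:disp}, \ref{lem:null} and \ref{lem:comm}, are new.

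\subsection{Plan of the Article}
Section \ref{sec:main} states the theorem. Section \ref{sec:bootstrap} deduces it from an energy estimate, a dispersive estimate and a weighted estimate, which are proved in Sections \ref{sec:energy}, \ref{sec:disp} and \ref{sec:weight}. In these sections solutions are smooth and localized. The appendix contains the routine construction of such solutions and the passage to general data.

\subsection{Notation}
We write $D:=\sqrt{-\Delta}$, $\ip{t}:=\sqrt{1+t^2}$, $\curl W:=\partial_1W_2-\partial_2W_1$ and $\psi:=(-\Delta)^{-1}\omega$. Only derivatives of $\psi$ will occur. With $\bar\partial:=\partial_1+i\partial_2$ we have $\partial z=2$ and $\partial\bar\partial=\Delta$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
 \abs{\nabla g}_{L^2}=\abs{\partial g}_{L^2}\qquad\text{for all complex valued }g\in H^1 .
\end{equation}
For $\lambda\in2^{\Z}$, $P_\lambda$ is the usual Littlewood--Paley projection, with a real radial symbol supported in $\lambda/2\leq\abs{\xi}\leq2\lambda$. We set $P_{\leq\mu}:=\sum_{\lambda\leq\mu}P_\lambda$ and $P_{>\mu}:=\sum_{\lambda>\mu}P_\lambda$. We use the time dependent norm
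\begin{equation*}
 \abs{g}_X:=\abs{\Gamma g}_{L^2}+\abs{\nabla g}_{L^2}.
\end{equation*}

A function $g$ is \emph{regular} if $g$ and $x\nabla g$ belong to $H^m$ for every $m$. A solution of \eqref{eq:beta} is \emph{regular} if, for every $m$, $u$ is continuous and $x\nabla\omega$ is locally bounded in time with values in $H^m$. For such a solution we let
\begin{equation*}
 A(t):=\int_0^t\abs{u(s)}_{W^{2,\infty}}\,ds .
\end{equation*}

\section{Main Result}\label{sec:main}

For $\omega\in H^k$ the Biot--Savart integral need not converge at low frequencies, so we specify what a \emph{solution} on $[0,T]$ is. We require that $u:=\lim_{\mu\to0}P_{>\mu}\nabla^\perp(-\Delta)^{-1}\omega$ exist in $L^1([0,T];L^\infty)$, and that \eqref{eq:beta} hold in Duhamel's form. The first condition is automatic for solutions of finite kinetic energy.

\begin{thm}\label{thm:main}
Given $M>0$, let $k_0:=12\max\{M,1\}$. There is $\epsilon_0=\epsilon_0(M)>0$ with the following property. Let $0<\epsilon\leq\epsilon_0$, $k\geq k_0$ and $T:=\epsilon^{-M}$, and assume
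\begin{equation}\label{eq:data}
 \abs{\omega_0}_{H^k},\ \abs{D^2x\omega_0}_{L^2},\ \abs{D^3x\omega_0}_{L^2}\leq\epsilon .
\end{equation}
Then \eqref{eq:beta} has a unique solution $\omega\in C([0,T];H^k)$ with $\omega(0)=\omega_0$. For $0\leq t\leq T$, this solution and its profile $f(t)=e^{-L_1t}\omega(t)$ satisfy
\begin{gather}
 \abs{\omega(t)}_{H^k},\ \abs{D^2xf(t)}_{L^2},\ \abs{D^3xf(t)}_{L^2}\lesssim\epsilon,\label{eq:bounds}\\
 \abs{\omega(t)}_{L^\infty}+\abs{Du(t)}_{L^\infty}+\abs{\nabla u(t)}_{L^\infty}\lesssim\frac{\epsilon^{1/2}}{\ip{t}},\qquad
 \int_0^T\abs{u(s)}_{L^\infty}ds\lesssim\epsilon^{1/2}.\label{eq:decay}
\end{gather}
If the initial velocity $u_0$ lies in $L^2$, then also
\begin{equation}\label{eq:udecay}
 \abs{u(t)}_{L^\infty}\lesssim\frac{\epsilon^{1/2}}{\ip{t}}\log\left(2+\abs{u_0}_{L^2}\right).
\end{equation}
The constant in the $H^k$ bound depends only on $k$, and the others only on $M$.
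\end{thm}

This is \cite[Theorem 2.1]{EW}, where the right hand sides are $\epsilon^{1/2}$ in \eqref{eq:bounds} and $\epsilon^{1/4}/\ip{t}$ in the decay estimates. The one point that needs comment is the logarithm in \eqref{eq:udecay}.

\begin{remark}[Low frequencies of the velocity]\label{rem:low}
Estimate \eqref{eq:udecay} gives the bound $\abs{u(t)}_{L^\infty}\lesssim\epsilon^{1/4}/\ip{t}$ of \cite{EW} whenever $\abs{u_0}_{L^2}\leq\exp(\epsilon^{-1/4})$, so the energy may be very large. In \cite{EW} that bound is stated with no condition on $u_0$, although finite energy is implicit in Remark 2.3 there. It cannot follow from \eqref{eq:data} alone, even at $t=0$ and for Schwartz data.

To see this, take a real $\phi$ with $\hat\phi\in C_c^\infty(\{1<\abs{\xi}<2\})$ whose velocity $U=\nabla^\perp(-\Delta)^{-1}\phi$ has $U(0)\neq0$, and put
\begin{equation*}
 \omega_0(x):=\frac{c\,\epsilon}{\sqrt n}\sum_{j=1}^n2^{-j}\phi(2^{-j}x).
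\end{equation*}
The functions $2^{-j}\phi(2^{-j}x)$ have disjoint Fourier supports and are uniformly bounded in the three norms in \eqref{eq:data}. Hence \eqref{eq:data} holds for some $c>0$ independent of $n$. On the other hand $u_0(0)=c\,\epsilon\sqrt n\,U(0)$ is arbitrarily large.
\end{remark}

\section{Bootstrap}\label{sec:bootstrap}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $M\geq1$ and $\epsilon\leq\frac12$. Let $\delta:=\frac1{4M}$, so that
\begin{equation}\label{eq:param}
 k_0\delta=3,\qquad \ip{t}^\delta\lesssim\epsilon^{-1/4}\quad\text{for }0\leq t\leq T.
\end{equation}
In Appendix \ref{sec:general} we prove uniqueness and reduce the theorem to data with $\hat\omega_0\in C_c^\infty(\R^2\setminus\{0\})$. For such data Lemma \ref{lem:regular} provides a regular solution on an interval $[0,T^*)$, where $T^*<\infty$ only if $A(t)\to\infty$ as $t\to T^*$.

Our \emph{bootstrap assumption} is that
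\begin{equation}\label{eq:boot}
 A(T')\leq1\qquad\text{for some }T'\in[0,T]\cap[0,T^*).
\end{equation}
In the next three steps $0\leq t\leq T'$.

\subsection*{Energy Estimate}
Lemma \ref{lem:energy}, applied with the exponents $k_0$ and $k$, gives
\begin{equation}\label{eq:b1}
 \abs{\omega(t)}_{H^{k_0}}\lesssim\epsilon,\qquad\abs{\omega(t)}_{H^k}\leq e^{C_k}\epsilon .
\end{equation}
Only the first bound is used below, which is why $\epsilon_0$ does not depend on $k$.

\subsection*{Weighted Estimate}
By \eqref{eq:data} and \eqref{eq:profile} we have $\abs{\Gamma\omega(0)}_{H^1}\lesssim\epsilon$. Proposition \ref{prop:weight} and Gr\"onwall's inequality then yield
\begin{equation}\label{eq:b2}
 \abs{\Gamma\omega(t)}_{H^1}\lesssim\epsilon .
\end{equation}
Using \eqref{eq:profile} once more we obtain \eqref{eq:bounds}.

\subsection*{Dispersive Estimate}
By \eqref{eq:b1}, \eqref{eq:b2} and Lemma \ref{lem:gamma} we have $\abs{P_\lambda\omega}_{L^2}\lesssim\epsilon\ip{\lambda}^{-k_0}$ and $\abs{P_\lambda\omega}_X\lesssim\epsilon$. We apply Lemma \ref{lem:disp} for $t\geq1$ and Bernstein's inequality for $t\leq1$. In view of \eqref{eq:param}, this gives
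\begin{equation*}
 \lambda\abs{P_\lambda u(t)}_{L^\infty}\lesssim\abs{P_\lambda\omega(t)}_{L^\infty}\lesssim\frac{\lambda}{\ip{\lambda}^3}\,\frac{\epsilon}{\ip{t}^{1-\delta}}\lesssim\frac{\lambda}{\ip{\lambda}^3}\,\frac{\epsilon^{3/4}}{\ip{t}}.
\end{equation*}
Summing over $\lambda$ we get the first bound in \eqref{eq:decay}, as well as
\begin{equation}\label{eq:b3}
 \abs{P_{>\mu}u(t)}_{W^{2,\infty}}\lesssim\frac{\epsilon^{3/4}}{\ip{t}}\log\frac2\mu,\qquad0<\mu\leq1 .
\end{equation}

\subsection*{Closing the Bootstrap}
Take $\mu=T^{-3}$. By \eqref{eq:boot} and \eqref{eq:b1} we have $\int_0^{T'}\abs{u\cdot\nabla\omega}_{L^2}dt\lesssim\epsilon$. Corollary \ref{cor:low} therefore gives $\int_0^{T'}\abs{P_{\leq\mu}u}_{W^{2,\infty}}dt\lesssim T^{3/4}\mu^{1/4}\epsilon=\epsilon$. Adding the time integral of \eqref{eq:b3} we find
\begin{equation*}
 A(T')\lesssim\epsilon+\epsilon^{3/4}\abs{\log\epsilon}^2\lesssim\epsilon^{1/2}.
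\end{equation*}
For $\epsilon_0$ small this improves \eqref{eq:boot} to $A(T')\leq\frac12$. Since $A$ is continuous and $A(0)=0$, we conclude that $A\leq\frac12$ on $[0,T]\cap[0,T^*)$. Hence $T^*>T$, and \eqref{eq:bounds}, \eqref{eq:decay} and \eqref{eq:b3} hold on $[0,T]$.

Finally, let $\mu=T^{-3}(1+\abs{u_0}_{L^2})^{-1}$. Bernstein's inequality and conservation of energy give $\abs{P_{\leq\mu}u(t)}_{L^\infty}\lesssim\mu\abs{u_0}_{L^2}\lesssim\epsilon/\ip{t}$. Together with \eqref{eq:b3} this proves \eqref{eq:udecay}.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

The operators $u\cdot\nabla$ and $L_1$ are skew-symmetric on $L^2$, and $L_1$ commutes with derivatives. Thus if $(\partial_t+u\cdot\nabla-L_1)g=F$, then
\begin{equation}\label{eq:transport}
 \frac{d}{dt}\abs{g}_{L^2}\leq\abs{F}_{L^2},\qquad
 \frac{d}{dt}\abs{g}_{H^1}\lesssim\abs{\nabla u}_{L^\infty}\abs{g}_{H^1}+\abs{F}_{H^1}.
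\end{equation}

\begin{lemma}\label{lem:energy}
For $k\geq1$, regular solutions satisfy $\abs{\omega(t)}_{H^k}\leq e^{C_kA(t)}\abs{\omega_0}_{H^k}$.
\end{lemma}

\begin{proof}
We use the Kato--Ponce inequality in the form \cite[Theorem 1.1]{Li},
\begin{equation*}
 \abs{\ip{D}^k(ab)-a\ip{D}^kb}_{L^2}\lesssim_k\abs{\nabla a}_{H^{k-1}}\abs{b}_{L^\infty}+\abs{\nabla a}_{L^\infty}\abs{b}_{H^{k-1}}.
\end{equation*}
With $a=u_j$ and $b=\partial_j\omega$ it gives
\begin{equation}\label{eq:KP}
 \abs{(\partial_t+u\cdot\nabla-L_1)\ip{D}^k\omega}_{L^2}\lesssim_k\abs{\nabla u}_{W^{1,\infty}}\abs{\omega}_{H^k}.
\end{equation}
The claim follows from \eqref{eq:transport} and Gr\"onwall's inequality.
\end{proof}

\section{Dispersive Estimate}\label{sec:disp}

We first record how $\Gamma$ commutes with Fourier multipliers. We say that a multiplier has \emph{order zero} if its symbol $m$ is smooth for $\xi\neq0$ and $\abs{m}+\abs{\xi}\abs{\nabla m}\lesssim1$. Examples are $P_\lambda$, uniformly in $\lambda$, and $\partial_j\partial_l(-\Delta)^{-1}$.

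\begin{lemma}\label{lem:gamma}
If $R$ has order zero and $g$ is regular, then $Rg$ is regular and $\abs{Rg}_X\lesssim\abs{g}_X$. Moreover,
\begin{equation}\label{eq:commute}
 [\Gamma,\partial_t-L_1]=0,\qquad\Gamma e^{L_1t}=e^{L_1t}z\partial^2,
\end{equation}
and the profile of a regular solution satisfies
\begin{equation}\label{eq:profile}
 \abs{D^{2+j}xf}_{L^2}=\abs{D^j(\Gamma+4\partial)\omega}_{L^2},\qquad j=0,1 .
\end{equation}
\end{lemma}

\begin{proof}
If $R$ has symbol $m$, then $[x_j,R]$ has symbol $i\partial_{\xi_j}m$. It suffices to compute on $\xi\neq0$, since a point is removable for $H^1(\R^2)$. For $R$ of order zero, $[x_j,R]\nabla$ thus has a bounded symbol, and $[\Gamma,R]=[z,R]\partial^2$ has a symbol of size $O(\abs{\xi})$. This proves the first claim.

The symbols of $L_1$ and $\partial^2$ are $i\xi_1/\abs{\xi}^2$ and $-(\xi_1-i\xi_2)^2$, and
\begin{equation*}
 i\left(\partial_{\xi_1}+i\partial_{\xi_2}\right)\frac{i\xi_1}{\abs{\xi}^2}=\frac1{(\xi_1-i\xi_2)^2}.
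\end{equation*}
Hence $[z,L_1]\partial^2=-1$ and $[z,e^{L_1t}]\partial^2=-te^{L_1t}$, which is \eqref{eq:commute}. Since $f$ is real, $\abs{D^{2+j}xf}_{L^2}=\abs{D^j\partial^2(zf)}_{L^2}$. Now \eqref{eq:profile} follows from
\begin{equation*}
 \partial^2(zf)=(z\partial^2+4\partial)f=e^{-L_1t}(\Gamma+4\partial)\omega.\qedhere
\end{equation*}
\end{proof}

The next lemma plays the role of the Klainerman--Sobolev inequality.

\begin{lemma}\label{lem:disp}
Let $0<\delta\leq\frac12$ and $t\neq0$. If $g$ is real and regular, and $\hat g$ is supported in $\abs{\xi}\leq2\lambda$, then
\begin{equation*}
 \abs{g}_{L^\infty}\lesssim_\delta\lambda\abs{g}_{L^2}^\delta\left(\frac{\abs{g}_X}{\abs{t}}\right)^{1-\delta}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $Q:=z(\partial g)^2+tg^2\in L^1$. The function $g$ is smooth and vanishes at infinity, so $g^2$ attains its maximum, and $\partial g=0$ at that point. Therefore $\abs{t}\abs{g}_{L^\infty}^2\leq\abs{Q}_{L^\infty}$.

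Let $\theta:=\frac\delta{1-\delta}\in(0,1]$ and $p:=\frac2{1+\theta}\in[1,2)$. Since $\hat Q$ is supported in $\abs{\xi}\leq4\lambda$, the inequalities of H\"older and Hausdorff--Young give
\begin{equation*}
 \abs{Q}_{L^\infty}\lesssim\int_{\abs{\xi}\leq4\lambda}\abs{\xi}^{-1}\big|\widehat{\partial Q}(\xi)\big|\,d\xi\lesssim\lambda^\theta\abs{\partial Q}_{L^p}.
\end{equation*}
By the product rule $\partial Q=2\,\partial g\,(\Gamma g+\partial g)$, which is \eqref{eq:id1}. Hence, by the inequalities of H\"older and Bernstein,
\begin{equation*}
 \abs{\partial Q}_{L^p}\lesssim\abs{\nabla g}_{L^{2/\theta}}\abs{g}_X\lesssim\lambda\abs{g}_{L^2}^\theta\abs{g}_{L^\infty}^{1-\theta}\abs{g}_X .
\end{equation*}
Altogether $\abs{t}\abs{g}_{L^\infty}^{1+\theta}\lesssim\lambda^{1+\theta}\abs{g}_{L^2}^\theta\abs{g}_X$. Raise this to the power $\frac1{1+\theta}=1-\delta$.
\end{proof}

The usual $TT^*$ argument turns this into a Strichartz estimate. We need it only because \eqref{eq:data} does not control $\abs{u_0}_{L^2}$.

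\begin{cor}\label{cor:low}
Let $(\partial_t-L_1)g=F$ on $I=[t_0,t_1]$ and $0<\mu\leq1$. Then
\begin{equation*}
 \sum_{\lambda\leq\mu}\abs{P_\lambda\nabla^\perp(-\Delta)^{-1}g}_{L^1_IW^{2,\infty}}\lesssim\abs{I}^{3/4}\mu^{1/4}\left(\abs{g(t_0)}_{L^2}+\abs{F}_{L^1_IL^2}\right).
\end{equation*}
\end{cor}

\begin{proof}
The kernel $K_t$ of $e^{L_1t}P_\lambda^2$ is a real Schwartz function with $\abs{K_t}_{L^\infty}\lesssim\lambda^2$ and $\abs{K_t}_{L^2}\lesssim\lambda$. By \eqref{eq:commute} and scaling, $\abs{K_t}_X\lesssim\lambda^2$. Lemma \ref{lem:disp} with $\delta=\frac14$ then gives $\abs{K_t}_{L^\infty}\lesssim\lambda^2\ip{t/\lambda}^{-3/4}$, so $\abs{K}_{L^2_tL^\infty_x}\lesssim\lambda^{5/2}$.

By Young's inequality, space-time convolution with $K$ maps $L^{4/3}_tL^1_x$ to $L^4_tL^\infty_x$ with norm $O(\lambda^{5/2})$. This operator is $SS^*$, where $Sh:=e^{L_1t}P_\lambda h$. Thus $\abs{Sh}_{L^4_tL^\infty_x}\lesssim\lambda^{5/4}\abs{h}_{L^2}$. For $\lambda\leq1$, Duhamel's formula and Bernstein's inequality now give
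\begin{equation*}
 \abs{P_\lambda\nabla^\perp(-\Delta)^{-1}g}_{L^4_IW^{2,\infty}}\lesssim\lambda^{1/4}\left(\abs{g(t_0)}_{L^2}+\abs{F}_{L^1_IL^2}\right).
\end{equation*}
It remains to apply H\"older's inequality in time and to sum over $\lambda\leq\mu$.
\end{proof}

\section{Weighted Estimate}\label{sec:weight}

The following proposition takes the place of the resonance analysis in \cite{EW}.

\begin{prop}\label{prop:weight}
Regular solutions of \eqref{eq:beta} satisfy
\begin{equation*}
 \frac{d}{dt}\abs{\Gamma\omega}_{H^1}\lesssim\abs{u}_{W^{2,\infty}}\left(\abs{\Gamma\omega}_{H^1}+\abs{\omega}_{H^3}\right).
\end{equation*}
\end{prop}

Its proof uses two facts about the Wronskian $W(g,h):=g\nabla h-h\nabla g$.

\begin{lemma}[Null form estimate]\label{lem:null}
For real regular functions $g$ and $h$,
\begin{equation*}
 \abs{z\nabla W(g,h)}_{L^2}\lesssim\abs{g}_{L^\infty}\abs{h}_X+\abs{h}_{L^\infty}\abs{g}_X,
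\end{equation*}
with a constant independent of $t$.
\end{lemma}

\begin{proof}
Write $W=W(g,h)$ and $w:=W_1-iW_2=g\,\partial h-h\,\partial g$. Since $W$ is real, $\abs{\nabla W}=\abs{\nabla w}$ pointwise. We have $\partial w=g\,\partial^2h-h\,\partial^2g$. The terms containing $t$ cancel in $g\,\Gamma h-h\,\Gamma g$, so this expression equals $z\,\partial w$, which is \eqref{eq:id2}. Applying \eqref{eq:planch} to $zw$ we get
\begin{equation*}
 \abs{z\nabla w}_{L^2}\leq\abs{\partial(zw)}_{L^2}+2\abs{w}_{L^2}\leq\abs{g\,\Gamma h-h\,\Gamma g}_{L^2}+4\abs{w}_{L^2},
\end{equation*}
and H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}[Commutator identity]\label{lem:comm}
Let $u=\nabla^\perp\psi$, $\omega=-\Delta\psi$ and $\sigma=\partial^2\psi$. Then \eqref{eq:id3} holds, that is,
\begin{equation*}
 [\partial^2,u\cdot\nabla]\,\omega=\left(\tfrac12\curl-i\dv\right)W(\sigma,\omega).
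\end{equation*}
\end{lemma}

\begin{proof}
For complex valued $g$ and $h$,
\begin{equation*}
 \{g,h\}:=\nabla^\perp g\cdot\nabla h=\tfrac12\curl W(g,h)=\tfrac1{2i}\left(\partial g\,\bar\partial h-\bar\partial g\,\partial h\right).
\end{equation*}
Since $u\cdot\nabla=\{\psi,\cdot\}$, the product rule gives
\begin{equation*}
 [\partial^2,u\cdot\nabla]\,\omega=\{\sigma,\omega\}+2\{\partial\psi,\partial\omega\}.
\end{equation*}
The first term is $\frac12\curl W(\sigma,\omega)$. In the second we use $\Delta\psi=-\omega$ and $\partial^2\omega=-\Delta\sigma$:
\begin{align*}
 2\{\partial\psi,\partial\omega\}&=-i\left(\partial^2\psi\,\Delta\omega-\Delta\psi\,\partial^2\omega\right)\\
 &=-i\left(\sigma\Delta\omega-\omega\Delta\sigma\right)=-i\dv W(\sigma,\omega).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
Apply $\Gamma=z\partial^2+t$ to \eqref{eq:beta}. Multiplication by $t$ commutes with $u\cdot\nabla$, and $u\cdot\nabla z=u_1+iu_2$. Hence \eqref{eq:commute} and Lemma \ref{lem:comm} give
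\begin{equation}\label{eq:gammaeq}
 (\partial_t+u\cdot\nabla-L_1)\Gamma\omega=(u_1+iu_2)\,\partial^2\omega-z\left(\tfrac12\curl-i\dv\right)W(\sigma,\omega).
\end{equation}
Each term here is locally bounded in time with values in every $H^m$, because $L_1\omega=u_2$ and $\nabla u$ is regular by Lemma \ref{lem:gamma}. Let $Y:=\abs{\Gamma\omega}_{H^1}+\abs{\omega}_{H^3}$. By \eqref{eq:transport} it suffices to bound the right hand side of \eqref{eq:gammaeq} in $H^1$ by a multiple of $\abs{u}_{W^{2,\infty}}Y$. For the first term this is immediate.

The second term is a linear combination of the entries of $z\nabla W(g,\omega)$, where $g$ runs through the real functions $\partial_l\partial_n\psi$. Each such $g$ is, up to sign, an entry of $\nabla u$, and is obtained from $\omega$ by a multiplier of order zero. Also $\Gamma\partial_j\omega=\partial_j\Gamma\omega-(\partial_jz)\partial^2\omega$. By Lemma \ref{lem:gamma} we therefore have
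\begin{equation*}
 \abs{h}_{L^\infty}\lesssim\abs{u}_{W^{2,\infty}},\qquad\abs{h}_X\lesssim Y\qquad\text{for }h\in\{g,\ \omega,\ \partial_jg,\ \partial_j\omega\}.
\end{equation*}
Lemma \ref{lem:null} now gives the required $L^2$ bound for $z\nabla W(g,\omega)$, and for the first two terms in
\begin{equation*}
 \partial_j\big(z\nabla W(g,\omega)\big)=z\nabla W(\partial_jg,\omega)+z\nabla W(g,\partial_j\omega)+(\partial_jz)\nabla W(g,\omega).
\end{equation*}
The last term carries no weight, and its $L^2$ norm is $O(\abs{u}_{W^{2,\infty}}\abs{\omega}_{H^2})$.
\end{proof}

\appendix

\section{Well-posedness and Approximation}

\subsection{Regular Solutions}

\begin{lemma}\label{lem:regular}
Let $\omega_0$ be real with $\hat\omega_0\in C_c^\infty(\R^2\setminus\{0\})$. Then \eqref{eq:beta} has a regular solution on an interval $[0,T^*)$, along which $\abs{u}_{L^2}$ is conserved. If $T^*<\infty$, then $\int_0^{T^*}\abs{\nabla u}_{L^\infty}dt=\infty$.
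\end{lemma}

\begin{proof}
With $\mathbb P$ the Leray projection, the equation reads $\partial_tu+\mathbb P(u\cdot\nabla u)=L_1u$. The skew-symmetric multiplier $L_1$ drops out of every $H^m$ energy estimate. So the classical energy method for the Euler equations \cite[Chapter 3]{MB} applies, with Fourier truncation to $\frac1n\leq\abs{\xi}\leq n$ as the regularization. It gives all the assertions except the local boundedness of $x\nabla\omega$ in $H^m$, which we now check.

Let $\rho:=\min\{\ip{x},N\}$, so that $\rho\geq1$ and $\abs{\nabla\rho}\leq1$ for $N\geq1$. Put $E:=\sum_{1\leq\abs{\alpha}\leq m}\abs{\rho\nabla^\alpha\omega}_{L^2}^2$. Below, $C$ depends on unweighted Sobolev norms of $u$ but not on $N$. In $\frac{dE}{dt}$, the terms $u\cdot\nabla\nabla^\alpha\omega$ contribute at most $CE$ after an integration by parts. So do the commutators $[\nabla^\alpha,u\cdot\nabla]\omega$, in which $\omega$ carries between $1$ and $m$ derivatives.

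For the linear terms let $\chi:=\nabla^\alpha\psi$. Its Sobolev norms are controlled by those of $u$, since $\abs{\alpha}\geq1$. We have $\nabla^\alpha\omega=-\Delta\chi$ and $L_1\nabla^\alpha\omega=\partial_1\chi$, and integration by parts gives
\begin{align*}
 -\int\rho^2\Delta\chi\,\partial_1\chi
 &=\int\rho\left(2\,\partial_1\chi\,\nabla\rho\cdot\nabla\chi-\partial_1\rho\abs{\nabla\chi}^2\right)\leq3\int\rho\abs{\nabla\chi}^2\\
 &=-3\int\chi\left(\rho\Delta\chi+\nabla\rho\cdot\nabla\chi\right)\leq C(1+E).
\end{align*}
Thus $\frac{dE}{dt}\leq C(1+E)$. We apply Gr\"onwall's inequality and let $N\to\infty$.
\end{proof}

\subsection{General Data}\label{sec:general}
The next lemma gives the uniqueness in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:diff}
Let $\omega$ and $\tilde\omega$ be solutions on $[0,T]$. Assume that their $L^\infty_tH^3$ norms, and the $L^1_tL^\infty$ norms of their velocities, are at most $B$. Then $g:=\omega-\tilde\omega$ and $v:=u-\tilde u$ satisfy
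\begin{equation*}
 \abs{g}_{L^\infty_tH^1}+\abs{v}_{L^1_tL^\infty}\lesssim_{B,T}\abs{g(0)}_{H^1}.
\end{equation*}
\end{lemma}

\begin{proof}
Constants in this proof depend on $B$. Let $I=[t_0,t_1]\subset[0,T]$ with $\abs{I}\leq1$, and put $d:=\abs{g}_{L^\infty_IH^1}+\abs{v}_{L^1_IL^\infty}$. We have
\begin{equation*}
 (\partial_t+u\cdot\nabla-L_1)g=-v\cdot\nabla\tilde\omega,
\end{equation*}
so $\abs{(\partial_t-L_1)g}_{L^1_IL^2}\lesssim d$. Corollary \ref{cor:low} with $\mu=1$ and the bound $\abs{P_{>1}v}_{L^\infty}\lesssim\abs{g}_{H^1}$ give $\abs{v}_{L^1_IL^\infty}\lesssim\abs{I}^{3/4}d$. Moreover $\abs{\nabla u}_{L^\infty}\lesssim1$ and $\abs{v\cdot\nabla\tilde\omega}_{H^1}\lesssim\abs{v}_{L^\infty}+\abs{g}_{L^2}$. By \eqref{eq:transport} it follows that $d\leq\abs{g(t_0)}_{H^1}+C\abs{I}^{3/4}d$. Hence $d\leq2\abs{g(t_0)}_{H^1}$ if $\abs{I}$ is small in terms of $B$, and we iterate.
\end{proof}

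It remains to extend Theorem \ref{thm:main} from the data treated in Section \ref{sec:bootstrap} to any $\omega_0$ satisfying \eqref{eq:data}.

\emph{Approximation of the data.} The norms in \eqref{eq:data} are the $L^2$ norms of $\ip{\xi}^k\hat\omega_0$, $\abs{\xi}^2\nabla\hat\omega_0$ and $\abs{\xi}^3\nabla\hat\omega_0$. The gradient of the symbol of $P_{>1/n}P_{\leq n}$ is $O(\abs{\xi}^{-1})$ and is supported where $\abs{\xi}\sim n^{\pm1}$. So $P_{>1/n}P_{\leq n}\omega_0\to\omega_0$ in all three norms. We mollify in $\xi$ and multiply by constants tending to $1$. This produces real data $\omega_0^n$ with $\hat\omega_0^n\in C_c^\infty(\R^2\setminus\{0\})$ that satisfy \eqref{eq:data} and converge to $\omega_0$ in $H^k$. If $u_0\in L^2$, we can also arrange that $u_0^n\to u_0$ in $L^2$.

\emph{Passage to the limit.} By Section \ref{sec:bootstrap}, the corresponding solutions $\omega^n$ obey \eqref{eq:bounds}--\eqref{eq:udecay} on $[0,T]$. By Lemma \ref{lem:diff}, $\omega^n\to\omega$ in $C([0,T];H^1)$ and $u^n\to u$ in $L^1_tL^\infty$ for some $\omega$ and $u$. Corollary \ref{cor:low} shows that $P_{\leq\mu}u^n\to0$ in $L^1_tL^\infty$ as $\mu\to0$, uniformly in $n$. Hence $u$ is the velocity of $\omega$ in the sense of Section \ref{sec:main}. Since $u^n\cdot\nabla\omega^n\to u\cdot\nabla\omega$ in $L^1_tL^2$, the limit is a solution. The bounds \eqref{eq:bounds}--\eqref{eq:udecay} carry over, because the norms in them are lower semicontinuous under convergence in distributions.

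\emph{Continuity in $H^k$.} Taking weak limits in \eqref{eq:KP}, we see that $g:=\ip{D}^k\omega\in L^\infty_tL^2$ solves $(\partial_t+u\cdot\nabla-L_1)g=F$ for some $F\in L^\infty_tL^2$. The functions $P_{\leq N}g\in C([0,T];L^2)$ solve the same equation with right hand side $P_{\leq N}F+[u\cdot\nabla,P_{\leq N}]g$. By Friedrichs' lemma, the commutator is $O(\abs{\nabla u}_{L^\infty}\abs{g}_{L^2})$ in $L^2$ and tends to zero as $N\to\infty$. The right hand sides thus converge in $L^1_tL^2$, and \eqref{eq:transport} shows that $P_{\leq N}g$ is a Cauchy sequence in $C([0,T];L^2)$. Therefore $\omega\in C([0,T];H^k)$.

\end{document}
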